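\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Bad}{\operatorname{Bad}}
\newcommand{\dimH}{\dim_{\rm H}}
\newcommand{\dimP}{\dim_{\rm P}}

\begin{document}
\title[Badly approximable points for unconventional heights]{Badly approximable points for unconventional heights and a problem of Fishman and Simmons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Jarn\'ik and Schmidt, the badly approximable points of $\R^d$ form a set of Hausdorff dimension $d$. In 2017, Fishman and Simmons replaced the common denominator of a rational point by the largest of its $d$ denominators. They found that, for $d\geq3$, the least possible irrationality exponent is then $\omega_d=d(d-1)^{-(d-1)/d}$, which is smaller than the generic value $2$, and they asked for the dimensions of the exceptional sets. Hussain answered the question for well approximable points.

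In this paper, we answer it for badly approximable points. For every $\tau\in[\omega_d,2)$, we give an explicit formula $D_d(\tau)$ for the Hausdorff dimension of the set of points with exponent $\tau$, and we determine the dimension of the $\psi$-badly approximable points for every Hardy $L$-function $\psi$. The dimension jumps twice. It falls from $d$ to at most $d-1$ as soon as $q^2\psi(q)\to\infty$, however slowly, and it is at least $D_d(\omega_d)>1$ whenever the set is nonempty. As an application, we decide when these sets have full dimension in regular fractals.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Backgrounds}
Let $\|\cdot\|$ be the maximum norm on $\R^d$. Dirichlet's theorem provides, for each $x\in\R^d\setminus\Q^d$, infinitely many rational points $p/q$ with $\|x-p/q\|<q^{-1-1/d}$. The point $x$ is \emph{badly approximable} if this rate can be improved by at most a constant factor. Such points form a Lebesgue null set, but Jarn\'ik \cite{Jar} proved in 1928 for $d=1$, and Schmidt \cite{Sch} in 1966 for all $d$, that the set has Hausdorff dimension $d$. It also has full dimension in many fractals, see \cite{BFKRW,KW,KTV}.

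These results measure a rational point by its common denominator. Fishman and Simmons \cite{FS} studied what happens when each coordinate keeps its own denominator. For $r=(p_1/q_1,\dots,p_d/q_d)$ in lowest terms, they considered the heights
\[
H_{\max}(r):=\max_i q_i,\qquad H_{\min}(r):=\min_i q_i,\qquad H_{\rm prod}(r):=q_1\cdots q_d.
\]
Given a height $H$ and a function $\psi:[1,\infty)\to(0,\infty)$, put
\[
C_{H,\psi}(x):=\liminf_{\Q^d\ni r\to x}\frac{\|x-r\|}{\psi(H(r))},\qquad
\Bad_H(\psi):=\big\{x\in\R^d\setminus\Q^d: C_{H,\psi}(x)>0\big\}.
\]
The function $\psi$ is called \emph{Dirichlet} if $C_{H,\psi}(x)<\infty$ for all $x\in\R^d\setminus\Q^d$. By \cite[Theorem 1.2]{FS}, the heights $H_{\min}$ and $H_{\rm prod}$, and $H_{\max}$ for $d\leq2$, behave as in dimension one. The remaining case is quite different. Unless otherwise stated, we assume that
\[
d\geq3\quad\text{and}\quad H=H_{\max},
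\]
and we omit the subscript $H$. The irrationality exponent of $x\in\R^d\setminus\Q^d$ is
\[
\omega(x):=\limsup_{\Q^d\ni r\to x}\frac{-\log\|x-r\|}{\log H(r)}.
\]
Fishman and Simmons \cite[Theorem 1.1]{FS} proved that
\begin{equation}\label{eq:FS}
\inf_{x\in\R^d\setminus\Q^d}\omega(x)=\omega_d:=\frac{d}{(d-1)^{(d-1)/d}}<2.
\end{equation}
They also decided which Hardy $L$-functions are Dirichlet. These are the functions built from constants and the variable by arithmetic operations, exponentials and logarithms. For such $\psi$, the set $\Bad(\psi)$ is empty exactly when $\psi$ is Dirichlet \cite[Theorems 1.3 and 1.4]{FS}.

In \cite[Section 7]{FS}, they asked for the corresponding metric theory: the behaviour of almost every point, and the Hausdorff dimension of the points that behave differently. This calls for analogues of the theorems of Khintchine, Jarn\'ik--Besicovitch and Jarn\'ik--Schmidt. In 2022, Hussain \cite{Hus} showed that $\omega(x)=2$ almost everywhere, and that $\{x:\omega(x)\geq\tau\}$ has dimension $2d/\tau$ for $\tau\geq2$. This leaves the Jarn\'ik--Schmidt problem: \emph{what is the Hausdorff dimension of $\Bad(\psi)$, and is this set large inside regular fractals?} In particular, how many points have an exponent below $2$?

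If $\psi(q)=O(q^{-2})$, then $\Bad(\psi)$ contains every point whose coordinates have bounded partial quotients, and the answer is classical. If $q^2\psi(q)\to\infty$, then it contains no such point. Instead, the coordinates must take turns to have large partial quotients, so that at every scale one of them is hard to approximate.

For a single number, the dimension theory of large partial quotients goes back to Good \cite{Goo}, and was developed by {\L}uczak \cite{Luc}, Wang and Wu \cite{WW}, and Fang, Moreira and Zhang \cite{FMZ}, among others. For several numbers, the closest result is due to Cheung \cite{Che}; see also \cite{AGMS}. He proved that the points of $\R^d$ which define divergent geodesics on a product of $d$ modular surfaces form a set of dimension $d-1/2$. When $q^2\psi(q)\to\infty$, this set contains $\Bad(\psi)$. To our knowledge, no better upper bound, and no positive lower bound, has been recorded for the dimension of $\Bad(\psi)$.

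\subsection{Statements of the main results}
We use the following hypotheses on $\psi$:
\begin{enumerate}
\item[(H1)] $q^2\psi(q)\to\infty$ as $q\to\infty$;
\item[(H2)] the order $\tau:=\lim_{q\to\infty}\dfrac{-\log\psi(q)}{\log q}$ exists;
\item[(H3)] $\psi$ is eventually non-increasing, and $\liminf_{q\to\infty}\psi(2q)/\psi(q)>0$.
\end{enumerate}
By (H1), we have $\tau\leq2$. By (H2),
\begin{equation}\label{eq:sandwich}
\{x:\omega(x)<\tau\}\subseteq\Bad(\psi)\subseteq\{x:\omega(x)\leq\tau\},
\end{equation}
so $\Bad(\psi)$ is empty when $\tau<\omega_d$. The hypothesis (H3) is needed only at $\tau=\omega_d$.

Write $t_+:=\max\{t,0\}$. For $\omega_d\leq\tau<2$, let
\[
J_d(\tau):=\big\{\rho>1:\rho+\rho^{1-d}\leq\tau\big\}.
\]
This is a nonempty compact interval. For $\rho\in J_d(\tau)$, let
\begin{equation}\label{eq:F}
F(\tau,\rho):=\frac{\rho(1-\sigma)}{\rho-1}+\sum_{n=1}^{d-2}(1-\sigma\rho^n)_+,\qquad\text{where }\ \sigma:=2-\frac{2\rho}{\tau}.
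\end{equation}
Finally, define
\[
D_d(\tau):=d-\min_{\rho\in J_d(\tau)}F(\tau,\rho)\quad(\omega_d\leq\tau<2),\qquad D_d(2):=d-1.
\]
We denote Hausdorff and packing dimension by $\dimH$ and $\dimP$.

\begin{mainthm}\label{thm:A}
Let $d\geq3$, and let $\psi$ satisfy {\rm(H1)} and {\rm(H2)}. Then
\begin{enumerate}
\item[(i)] when $\omega_d<\tau<2$,
\[
\dimH\Bad(\psi)=D_d(\tau);
\]
\item[(ii)] when $\tau=2$,
\[
\dimH\Bad(\psi)=\dimP\Bad(\psi)=d-1;
\]
\item[(iii)] when $\tau=\omega_d$ and {\rm(H3)} holds, either $\Bad(\psi)$ is empty or
\[
\dimH\Bad(\psi)=D_d(\omega_d).
\]
\end{enumerate}
\end{mainthm}

\begin{remark}
By Lemma \ref{lem:D}, the function $D_d$ is continuous and strictly increasing on $[\omega_d,2]$, and
\[
D_d(\tau)=d-1-\sqrt{2(2-\tau)}+O_d(2-\tau)\quad\text{as }\tau\uparrow2.
\]
At the other end, $D_d(\omega_d)>1$, and $D_d(\omega_d)=d/\log_2d+O(1)$ as $d\to\infty$. In dimension three,
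\[
D_3(\tau)=2-\min_{\rho\in J_3(\tau)}\left\{\rho(\rho-1)+\Big(\frac2\tau-1\Big)\frac{\rho^3}{\rho-1}\right\}\qquad(\omega_3\leq\tau<2),
\]
and $D_3(\omega_3)=(4+2^{1/3}-2^{2/3})/3=1.2241\ldots$.
\end{remark}

\begin{remark}
The dimension has two jumps. The first is at the generic exponent: the dimension is $d$ for $\psi(q)=Cq^{-2}$ with any $C>0$, but it is $d-1$ for $\psi(q)=q^{-2}\log\log q$. To see the second, put $\gamma:=(d-1)^{1/d}$ and, for large $q$,
\[
\psi(q)=q^{-\omega_d+C/(\log\log q)^2}\qquad(C\geq0).
\]
By \cite{FS}, the set $\Bad(\psi)$ is empty if and only if $C>d\gamma(\log\gamma)^2/8$. By Theorem \ref{thm:A}, it has dimension $D_d(\omega_d)>1$ for every other $C$, including the threshold value.
\end{remark}

\subsection{Applications to exponents, fractals and Hardy $L$-functions}

\subsubsection{Level sets of the irrationality exponent}
The first application covers all exponents below the range treated in \cite{Hus}.

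\begin{mainthm}\label{thm:B}
Let $d\geq3$ and $\omega_d\leq\tau<2$. Then
\[
\dimH\{x:\omega(x)=\tau\}=\dimH\{x:\omega(x)\leq\tau\}=D_d(\tau),
\]
and both sets have infinite $D_d(\tau)$-dimensional Hausdorff measure.
\end{mainthm}

\subsubsection{Intersections with fractals}
Let $0<\alpha\leq\delta$. We call a compact set $K\subset\R^d$ \emph{$(\delta,\alpha)$-regular} if it is the support of an Ahlfors $\delta$-regular and absolutely $\alpha$-decaying measure $\mu$. This means that, for some $C\geq1$,
\begin{equation}\label{eq:regular}
\begin{gathered}
C^{-1}t^\delta\leq\mu(B(y,t))\leq Ct^\delta,\\
\mu\{x\in B(y,t):\operatorname{dist}(x,L)\leq\varepsilon t\}\leq C\varepsilon^\alpha t^\delta
\end{gathered}
\end{equation}
for all $y\in K$, $0<t\leq2$, $0<\varepsilon<1$ and all affine hyperplanes $L$. In this case $\dimH K=\delta$. Cubes and products of middle-third Cantor sets are examples.

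\begin{mainthm}\label{thm:C}
Let $K$ be $(\delta,\alpha)$-regular, and let $\psi$ satisfy {\rm(H1)}. Then
\[
\dimH\big(K\cap\Bad(\psi)\big)\leq\dimP\big(K\cap\Bad(\psi)\big)\leq\dimH K-\frac{\alpha}{2}.
\]
\end{mainthm}

\subsubsection{Hardy $L$-functions}
We can now answer the Jarn\'ik--Schmidt problem for all three heights. Parts (i) and (ii) below follow quickly from known results; part (iii) is new.

\begin{mainthm}\label{thm:D}
Let $d\geq1$ and $H\in\{H_{\max},H_{\min},H_{\rm prod}\}$. Put $\beta:=2/d$ if $H=H_{\rm prod}$, and $\beta:=2$ otherwise. Let $\psi$ be a positive Hardy $L$-function.
\begin{enumerate}
\item[(i)] If $\psi(q)=O(q^{-\beta})$, then $\Bad_H(\psi)$ has full Hausdorff dimension in $\R^d$ and in every $(\delta,\alpha)$-regular set.
\item[(ii)] Otherwise $\Bad_H(\psi)$ is empty, unless $H=H_{\max}$, $d\geq3$ and $\psi$ is not Dirichlet.
\item[(iii)] In the exceptional case of {\rm(ii)}, $\psi$ has an order $\tau\in[\omega_d,2]$ and
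\[
\dimH\Bad_H(\psi)=D_d(\tau).
\]
Moreover, $\Bad_H(\psi)$ has full dimension in no $(\delta,\alpha)$-regular set.
\end{enumerate}
\end{mainthm}

\subsection{Structure of the paper}
Section 2 attaches to a point a \emph{schedule} of its large partial quotients, and bounds dimensions from above and below in terms of the \emph{cost} of a schedule. Encodings of this kind appear in \cite{Che,FS}. The expression of a dimension as a time average is in the spirit of the variational principle of Das, Fishman, Simmons and Urba\'nski \cite{DFSU}, although we give direct proofs.

In Section 3 we minimise the cost and obtain the first statement of Theorem \ref{thm:A}. The difficulty is that the coordinates may take their turns in any order and at irregular times. We keep only records and express the constraints as linear inequalities between partial sums. This device was used by Fang, Moreira and Zhang \cite[Section 6.3]{FMZ} for the largest partial quotient of one number, where it gives a single three-term inequality. Here it gives a system of inequalities, from which a fixed point argument extracts a geometric solution. Sections 4 and 5 treat the endpoints $\tau=2$ and $\tau=\omega_d$, and Section 6 contains the proofs of Theorems \ref{thm:B}--\ref{thm:D}.

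\section{Preliminaries}

We write $\sharp I$ for the cardinality of a finite set, $|V|$ for the Lebesgue measure of $V\subseteq\R$, and $\mathcal H^s$ for Hausdorff measure. Fractions are in lowest terms. We often use that two distinct fractions with denominators $q$ and $q'$ differ by at least $1/(qq')$.

\subsection{Continued fractions and schedules}
A \emph{schedule} is a sequence of triples $(a_k,b_k,i_k)_{k\geq1}$, with real numbers $0\leq a_k<b_k$ and $i_k\in\{1,\dots,d\}$, such that
\begin{enumerate}
\item[(S1)] $b_k-a_k\geq10$ for all $k$, and $b_k-a_k\to\infty$;
\item[(S2)] the numbers $b_k$ and the midpoints $m_k:=(a_k+b_k)/2$ are strictly increasing;
\item[(S3)] $b_j\leq a_k$ whenever $j<k$ and $i_j=i_k$.
\end{enumerate}
The numbers $a_k$ need not be increasing. A point $x\in\R^d$ \emph{follows} the schedule if, for each $k$, there is a fraction $p/q$ with
\[
q\leq e^{a_k}\quad\text{and}\quad|x_{i_k}-p/q|\leq e^{-2m_k}.
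\]
Define
\[
\nu(s):=\sharp\{k:a_k\leq s<m_k\}\qquad\text{and}\qquad U(S):=\int_0^S\nu(s)\,ds.
\]
By (S3), $\nu\leq d$. Informally, $\nu(s)$ counts the coordinates that are pinned to a fraction at the scale $e^{-2s}$. The \emph{cost} of the schedule is $\limsup_{S\to\infty}U(S)/S$.

Let
\[
\mathcal V:=\big\{x\in\R^d\setminus\Q^d:H(r)^2\|x-r\|\to\infty\text{ as }\Q^d\ni r\to x\big\}.
\]
This set contains every point with $\omega(x)<2$, and it contains $\Bad(\psi)$ under (H1).

\begin{lemma}\label{lem:record}
Every $x\in\mathcal V$ follows a schedule such that, for all $k$, we have $b_k\geq m_{k+1}$ and there is $r_k\in\Q^d$ with
\begin{equation}\label{eq:rk}
\|x-r_k\|<e^{-2m_{k+1}}\quad\text{and}\quad H(r_k)\leq e^{b_k}.
\end{equation}
\end{lemma}

We call it a \emph{record schedule} of $x$.

\begin{proof}
Let $x_i$ be an irrational coordinate, with convergents $p_n/q_n$. Call the intervals $[\log q_n,\log q_{n+1}]$, $n\geq1$, the \emph{excursions} of $x_i$. Recall from \cite{Khi} that
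\begin{equation}\label{eq:cf}
|x_i-p_n/q_n|<1/(q_nq_{n+1}).
\end{equation}
For large $s$, let $G(s)$ be the largest right endpoint of an excursion, of any irrational coordinate, whose midpoint is less than $s$.

We define a rational point $r(s)$. A rational coordinate of $x$ is left unchanged. An irrational coordinate is replaced by $p_n/q_n$, where $[\log q_n,\log q_{n+1}]$ is its first excursion with midpoint at least $s$. The preceding excursion has midpoint less than $s$, so $\log q_n\leq G(s)$. Hence, for large $s$,
\begin{equation}\label{eq:rs}
\|x-r(s)\|<e^{-2s}\quad\text{and}\quad H(r(s))\leq e^{G(s)}.
\end{equation}

The function $G$ is an unbounded, non-decreasing and left-continuous step function. Let $m_1<m_2<\cdots$ be its jump points in the range where \eqref{eq:rs} holds, and let $b_k$ be its value on $(m_k,m_{k+1}]$. Then some coordinate $x_{i_k}$ has an excursion $[a_k,b_k]$ with midpoint $m_k$. The properties (S2) and (S3) are clear, and $r_k:=r(m_{k+1})$ satisfies \eqref{eq:rk}. Since $x\in\mathcal V$,
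\[
e^{2(b_k-m_{k+1})}\geq H(r_k)^2\|x-r_k\|\to\infty.
\]
In particular $b_k-a_k=2(b_k-m_k)\to\infty$. After deleting finitely many terms, we have (S1) and $b_k\geq m_{k+1}$. By \eqref{eq:cf}, $x$ follows this schedule.
\end{proof}

\subsection{Upper bounds for Hausdorff and packing dimension}
The next lemma handles all schedules at once. Its proof counts the scales at which a point is constrained, a standard method for escape of mass; compare \cite{KKLM}. Cubes are half-open and parallel to the axes.

\begin{lemma}\label{lem:cover}
Let $K\subset\R^d$ be compact, let $0\leq c\leq\delta$, and let $w:\{0,\dots,d\}\to[0,\infty)$ be non-decreasing. Assume that there is $C_0\geq1$ with the following property. Whenever a cube $Q$ of side $\ell\leq1$ is cut into $R^d$ equal subcubes, where $R\geq2$, each set
\begin{equation}\label{eq:slab}
\{x\in K\cap Q:|x_i-z_i|\leq\ell/R\text{ for all }i\in I\},
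\end{equation}
with $z\in\R^d$ and $I\subseteq\{1,\dots,d\}$, meets at most $C_0R^{\delta-w(\sharp I)}$ subcubes. Then the set of $x\in K$ that follow some schedule with
\begin{equation}\label{eq:wcost}
\limsup_{S\to\infty}\frac1S\int_0^Sw(\nu(s))\,ds\geq c
\end{equation}
has Hausdorff dimension at most $\delta-c$. If $\limsup$ is replaced by $\liminf$, then the same bound holds for the packing dimension.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$ and an integer $R\geq2$. A cube of level $j$ is a cube of the grid $R^{-j}\Z^d$. For $x\in K$ and $j\geq0$, let $I_j(x)$ be the set of indices $i$ for which there is a fraction $p/q$ with
\[
q\leq R^{j/2}\quad\text{and}\quad|x_i-p/q|\leq R^{-j-1}.
\]
Fractions with $q\leq R^{j/2}$ are $R^{-j}$-separated. So, as $x$ ranges over a cube of level $j$, at most three of them occur in each coordinate. The points of $K$ in that cube with $I_j(x)=I$ therefore meet at most $3^dC_0R^{\delta-w(\sharp I)}$ cubes of level $j+1$. We multiply these bounds over $j<n$ and sum over the at most $2^{dn}$ possible sequences $I_0,\dots,I_{n-1}$. It follows that
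\[
E_n:=\Big\{x\in K:\sum_{j<n}w(\sharp I_j(x))\geq(c-\varepsilon)n\Big\}
\]
meets $O(R^{hn})$ cubes of level $n$, where
\[
h:=\delta-c+\varepsilon+\frac{\log(6^dC_0)}{\log R}.
\]
Thus $\limsup_nE_n$ has Hausdorff dimension at most $h$. Each set $\bigcap_{n\geq N}E_n$ has upper box dimension at most $h$, so $\liminf_nE_n$ has packing dimension at most $h$.

Now let $x\in K$ follow a schedule, and put $T:=\frac12\log R$. Suppose that $[jT,(j+1)T]$ contains none of the points $a_k$ and $m_k$. Then $\nu$ is constant on this interval. Each $k$ counted by $\nu$ satisfies $a_k\leq jT$ and $m_k\geq(j+1)T$, and so $i_k\in I_j(x)$. These indices $i_k$ are distinct by (S3). Hence $\sharp I_j(x)\geq\nu$ on the interval. By (S1) and (S3), only $o(n)$ indices $k$ have $a_k\leq nT$, so this applies to all but $o(n)$ values $j<n$. Therefore
\[
\frac1n\sum_{j<n}w(\sharp I_j(x))\geq\frac1{nT}\int_0^{nT}w(\nu(s))\,ds-o(1).
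\]
As the integrand is bounded, \eqref{eq:wcost} gives $x\in E_n$ for infinitely many $n$. The version with $\liminf$ gives $x\in E_n$ for all large $n$. Letting $R\to\infty$ and $\varepsilon\to0$ finishes the proof.
\end{proof}

The hypothesis holds for $K=[-N,N]^d$ with $\delta=d$, $w(n)=n$ and $C_0=3^d$. Letting $N\to\infty$, we obtain, for $0\leq c\leq d$,
\begin{equation}\label{eq:upper}
\dimH\{x\in\R^d:x\text{ follows a schedule of cost at least }c\}\leq d-c.
\end{equation}

\subsection{Cantor sets with a prescribed schedule}
We use nested intervals near fractions, as in \cite[Section 4]{Che}. The constants are arranged so that nothing is lost from one level to the next. For $a\geq0$ and $b\geq a+10$, an \emph{$(a,b)$-interval} is an interval
\[
\big[p/q+e^{-a-b},\ p/q+2e^{-a-b}\big]\qquad\text{with }\ e^a\leq q\leq64e^a.
\]
The left endpoints of distinct $(a,b)$-intervals differ by at least $2^{-12}e^{-2a}>e^{-a-b}$. In particular, these intervals are disjoint.

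\begin{lemma}\label{lem:step}
Let $P$ be an $(a,b)$-interval, and let $\Delta:=e^{-a-b}$ be its length.
\begin{enumerate}
\item[(i)] If $y\in P$ and $q'\leq e^b/192$, then $|y-p'/q'|\geq\Delta$.
\item[(ii)] If $a'\geq b$ and $b'\geq a'+10$, then $P$ contains at least $\Delta e^{2a'}$ distinct $(a',b')$-intervals.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p/q$ be the fraction that defines $P$.

(i) This is clear if $p'/q'=p/q$. Otherwise $|p'/q'-p/q|\geq1/(qq')\geq3\Delta$, while $|y-p/q|\leq2\Delta$.

(ii) Put $Q:=64e^{a'}$, and let $y$ lie in the middle half of $P$. By Dirichlet's theorem, there is a fraction $p'/q'$ with
\begin{equation}\label{eq:dir}
q'\leq Q\quad\text{and}\quad|y-p'/q'|<1/(q'Q).
\end{equation}
It differs from $p/q$, because $1/(qQ)<\Delta$. Thus $1/(qq')\leq2\Delta+1/(q'Q)$. Since $Q\geq2q$, this gives $q'\geq1/(4q\Delta)\geq e^b/256$. Consequently $|y-p'/q'|<4e^{-2b}<\Delta/8$. So $p'/q'$ lies in $P$, at distance at least $\Delta/8$ from its endpoints.

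We discard those $y$ for which $q'<e^{a'}$. Then $X/2\leq q'<X$ for some $X=2^{-h}e^{a'}$ with an integer $h\geq0$, and $X>e^b/256$. For each $X$, there are at most $\Delta X^2+1$ such fractions in $P$. By \eqref{eq:dir}, each serves a set of $y$ of measure at most $4/(XQ)$. The discarded set thus has measure at most
\[
\sum_X\Big(\frac{4\Delta X}{Q}+\frac4{XQ}\Big)\leq\frac\Delta8+32e^{-2b}\leq\frac\Delta4.
\]
The remaining set has measure at least $\Delta/4$, and a fraction with $e^{a'}\leq q'\leq Q$ serves a set of measure at most $e^{-2a'}/32$. Hence at least $8\Delta e^{2a'}$ such fractions occur. The $(a',b')$-interval of each lies within $2e^{-a'-b'}<\Delta/8$ of it, and so inside $P$.
\end{proof}

\begin{proposition}\label{prop:cantor}
For every schedule, there are a compact set $Y\subset\R^d\setminus\Q^d$, a probability measure $\mu$ on $Y$ and a constant $C$ such that
\begin{enumerate}
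\item[(i)] for all large $k$, all $y\in Y$ and all $r\in\Q^d$ with $192H(r)\leq e^{b_k}$,
\[
\|y-r\|\geq e^{-2m_k};
\]
\item[(ii)] for all large $s$ and all $y\in\R^d$,
\[
\mu\big(B(y,e^{-2s})\big)\leq Ce^{-2(ds-U(s))}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We construct $Y=Y_1\times\cdots\times Y_d$ and $\mu=\mu_1\times\cdots\times\mu_d$. Write $U=U_1+\cdots+U_d$, where $U_i(s)$ is the measure of $[0,s]\cap\bigcup_{i_k=i}[a_k,m_k]$. For (ii), it suffices to show that, for large $s$,
\begin{equation}\label{eq:mui}
\mu_i\big(B(y_i,e^{-2s})\big)=O\big(e^{-2(s-U_i(s))}\big)
\end{equation}
uniformly in $y_i$. If $i_k=i$ for only finitely many $k$, we take Lebesgue measure on $Y_i:=[0,1]$.

Otherwise, list the intervals $[a_k,b_k]$ with $i_k=i$ in order as $[a'_n,b'_n]$, $n\geq1$, and let $m'_n$ be their midpoints. Level $1$ of the construction is a single $(a'_1,b'_1)$-interval. Level $n$ consists of all $(a'_n,b'_n)$-intervals contained in an interval of level $n-1$. Let $Y_i$ be the limit set, and define $\mu_i$ by sharing the mass of each interval equally among its children. By (S3) and Lemma \ref{lem:step}(ii), an interval of level $n$ has mass at most
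\[
\prod_{j=2}^ne^{-2(a'_j-m'_{j-1})}=e^{2a'_1}\,e^{-2(a'_n-U_i(a'_n))}.
\]
Let $m'_{n-1}\leq s\leq m'_n$. By the separation of the left endpoints, an interval of radius $e^{-2s}$ meets $O(\max\{1,e^{2(a'_n-s)}\})$ intervals of level $n$. If $s\leq a'_n$, then $U_i(s)=U_i(a'_n)$. If $s\geq a'_n$, then $s-U_i(s)=a'_n-U_i(a'_n)$. In both cases \eqref{eq:mui} follows.

For large $k$ and $y\in Y$, the coordinate $y_{i_k}$ lies in an $(a_k,b_k)$-interval. So (i) follows from Lemma \ref{lem:step}(i). Since $b_k\to\infty$, (i) also shows that $Y$ contains no rational point.
\end{proof}

We will combine this with the mass distribution principle \cite[Chapter 4]{Fal}: if $\mu(B(y,t))\leq Ct^h$ for all $y$ and all small $t$, then $\mathcal H^h(Y)>0$. In particular, for a schedule of cost $c$,
\begin{equation}\label{eq:lower}
\dimH Y\geq d-c.
\end{equation}

\subsection{The dimension function}
Let $\omega_d\leq\tau<2$. From now on, we write
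\[
\lambda:=2/\tau>1\qquad\text{and}\qquad\gamma:=(d-1)^{1/d}>1.
\]
The function $\rho\mapsto\rho+\rho^{1-d}$ is strictly convex, equals $2$ at $\rho=1$, and attains its minimum $\omega_d$ at $\gamma$. Hence $J_d(\tau)$ is a compact subinterval of $(1,2)$ which grows continuously with $\tau$, and $J_d(\omega_d)=\{\gamma\}$. For $\rho\in J_d(\tau)$, the number $\sigma=2-\lambda\rho=\lambda(\tau-\rho)$ satisfies
\begin{equation}\label{eq:sigma}
0<\sigma<1\qquad\text{and}\qquad\sigma\rho^{d-1}\geq\lambda>1.
\end{equation}
For integers $n\geq0$, put
\[
F_n:=n+\frac{\rho}{\rho-1}(1-\sigma\rho^n).
\]
The differences $F_n-F_{n-1}=1-\sigma\rho^n$ decrease with $n$ and are negative for $n\geq d-1$. Therefore
\begin{equation}\label{eq:Fmax}
F(\tau,\rho)=\max_{n\geq0}F_n.
\end{equation}

\begin{lemma}\label{lem:D}
The function $D_d$ is continuous and strictly increasing on $[\omega_d,2]$, and $D_d(\tau)=d-1-\sqrt{2(2-\tau)}+O_d(2-\tau)$ as $\tau\uparrow2$. Moreover, $D_d(\omega_d)>1$ and $D_d(\omega_d)=d/\log_2d+O(1)$.
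\end{lemma}

\begin{proof}
The function $F$ is continuous, and strictly decreasing in $\tau$. Together with the properties of $J_d(\tau)$, this shows that $D_d$ is continuous and strictly increasing on $[\omega_d,2)$.

Put $\eta:=\sqrt{\lambda-1}$. For every $\rho\in J_d(\tau)$, we have $F_1-F_0=(\rho-1)^2+\eta^2\rho^2>0$ and
\[
F(\tau,\rho)\geq F_1=1+\rho(\rho-1)+\frac{\eta^2\rho^3}{\rho-1}\geq1+2\eta.
\]
Conversely, take $\rho=1+\eta$ with $\eta$ small. Then $\rho+\rho^{1-d}=2-(d-2)\eta+O_d(\eta^2)$ is less than $\tau=2/(1+\eta^2)$, and $\sigma\rho^2=1+\eta+O(\eta^2)>1$. So $\rho\in J_d(\tau)$ and $F(\tau,\rho)=F_1=1+2\eta+O(\eta^2)$. This proves the expansion, and with it the continuity at $2$.

Finally, for any $\rho\in J_d(\tau)$, let $n$ be the largest integer with $\sigma\rho^n<1$. Then $0\leq n\leq d-2$ and $F(\tau,\rho)=F_n$. From $1/\rho\leq\sigma\rho^n<1$ we get $n<F_n\leq n+1$, and by \eqref{eq:sigma} the last inequality is strict when $n=d-2$. Hence $F(\tau,\rho)<d-1$, and $F(\tau,\rho)$ differs from $\log(1/\sigma)/\log\rho$ by less than $1$. At $\tau=\omega_d$, we have $\rho=\gamma$ and $\sigma=2/d$. Thus
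\[
D_d(\omega_d)=d-\frac{d\log(d/2)}{\log(d-1)}+O(1)=\frac{d}{\log_2d}+O(1).\qedhere
\]
\end{proof}

The next lemma identifies $F$ as the cost of a geometric schedule.

\begin{lemma}\label{lem:geom}
Let $\rho\in J_d(\tau)$. If a schedule satisfies $m_{k+1}/m_k\to\rho$ and $a_k/m_k\to\sigma$, then its cost is $F(\tau,\rho)$. If these ratios equal $\rho$ and $\sigma$ for all $k$, then $U(S)\leq F(\tau,\rho)S$ for all $S\geq m_1$.
\end{lemma}

\begin{proof}
For $m_k\leq S\leq m_{k+1}$,
\begin{equation}\label{eq:U}
U(S)=\sum_{j\leq k}(m_j-a_j)+\sum_{n\geq1}(S-a_{k+n})_+.
\end{equation}
So $U$ is convex on this interval, and $U(S)/S$ is largest at an endpoint. It remains to consider $S=m_k$. After division by $m_k$, the first sum tends to $(1-\sigma)\rho/(\rho-1)$, and the $n$th term of the second sum tends to $(1-\sigma\rho^n)_+$. For large $k$, all terms with $n\geq d-1$ vanish, since $a_{k+n}\geq(\sigma-o(1))m_{k+d-1}>m_k$ by \eqref{eq:sigma}. Hence $U(m_k)/m_k\to F(\tau,\rho)$. When the ratios are constant, the first sum divided by $m_k$ stays below its limit, and the second equals its limit.
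\end{proof}

\section{Proof of the first statement of Theorem \ref{thm:A}}

Throughout this section, $\omega_d\leq\tau<2$ and
\[
E(\tau):=\{x\in\R^d\setminus\Q^d:\omega(x)\leq\tau\}.
\]
We show that $\dimH E(\tau)=D_d(\tau)$.

\subsection{Upper bound}
In view of \eqref{eq:upper}, the inequality $\dimH E(\tau)\leq D_d(\tau)$ is a consequence of the following proposition.

\begin{proposition}\label{prop:cost}
A record schedule of a point $x\in E(\tau)$ has cost at least $F(\tau,\rho)$ for some $\rho\in J_d(\tau)$.
\end{proposition}

\begin{proof}
Let $c\leq d$ be the cost, and put
\[
A_k:=\sum_{j\leq k}a_j,\qquad B_k:=\sum_{j\leq k}b_j,\qquad M_k:=\sum_{j\leq k}m_j.
\]
Then $A_k+B_k=2M_k$.

\smallskip
\emph{Step I: Linear inequalities for the partial sums.}
Let $\varepsilon>0$. For large $k$, \eqref{eq:rk} and $\omega(x)\leq\tau$ give
\[
e^{-2m_{k+1}}>\|x-r_k\|\geq H(r_k)^{-\tau-\varepsilon}\geq e^{-(\tau+\varepsilon)b_k}.
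\]
So $\liminf b_k/m_{k+1}\geq\lambda$, and summation yields
\begin{equation}\label{eq:lin1}
B_k\geq(\lambda-o(1))M_{k+1}.
\end{equation}

Next we use that there are only $d$ coordinates. Fix $k>d$. For $j\leq k$, let $j^*$ be the least index in $(j,k]$ with $i_{j^*}=i_j$, if there is one. The map $j\mapsto j^*$ is injective, it is undefined for at most $d$ indices, and $a_{j^*}\geq b_j$ by (S3). Since the $a_j$ are nonnegative and the $b_j$ increase,
\[
A_k\geq B_k-(b_{k-d+1}+\cdots+b_k)=B_{k-d}.
\]
Equivalently,
\begin{equation}\label{eq:lin2}
B_k+B_{k-d}\leq2M_k.
\end{equation}
This inequality no longer involves the order in which the coordinates occur. From \eqref{eq:lin1} and \eqref{eq:lin2}, we obtain
\begin{equation}\label{eq:lin3}
M_{k+1}+M_{k+1-d}\leq(\tau+o(1))M_k.
\end{equation}
In particular, $M_k\leq M_{k+1}\leq2M_k$ for large $k$.

The identity \eqref{eq:U} holds for every schedule. For each fixed $n\geq0$, it gives
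\[
U(m_k)\geq\sum_{j\leq k}(m_j-a_j)+\sum_{j=k+1}^{k+n}(m_k-a_j)=M_k+nm_k-2M_{k+n}+B_{k+n}.
\]
We insert \eqref{eq:lin1}, together with $U(m_k)\leq(c+o(1))m_k$ and $m_k=M_k-M_{k-1}$. The result is
\begin{equation}\label{eq:lin4}
M_k-2M_{k+n}+\lambda M_{k+n+1}\leq(c-n)(M_k-M_{k-1})+o(M_k).
\end{equation}

\smallskip
\emph{Step II: Passing to a limit.}
Let $\mathcal K$ be the set of real sequences $(u_j)_{j\in\Z}$ with $u_0=1$ such that, for all $j\in\Z$ and all $n\geq0$,
\begin{gather}
u_j\leq u_{j+1}\leq2u_j,\label{eq:K1}\\
u_{j+1}+u_{j+1-d}\leq\tau u_j,\label{eq:K2}\\
u_j-2u_{j+n}+\lambda u_{j+n+1}\leq(c-n)(u_j-u_{j-1}).\label{eq:K3}
\end{gather}
By \eqref{eq:K1}, $2^{-|j|}\leq u_j\leq2^{|j|}$. So $\mathcal K$ is a compact convex subset of $\R^{\Z}$ with the product topology. By a diagonal argument, every sequence of indices $k\to\infty$ has a subsequence along which $M_{k+j}/M_k$ converges for each $j\in\Z$. The limit belongs to $\mathcal K$ by \eqref{eq:lin3} and \eqref{eq:lin4}. Thus $\mathcal K$ is nonempty.

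\smallskip
\emph{Step III: Finding a geometric solution.}
We argue as in the fixed point proof of the Perron--Frobenius theorem. The conditions \eqref{eq:K1}--\eqref{eq:K3} are homogeneous and invariant under the shift. Hence
\[
(u_j)_{j\in\Z}\longmapsto(u_{j+1}/u_1)_{j\in\Z}
\]
maps $\mathcal K$ continuously into itself. By the Schauder--Tychonoff theorem, a continuous self-map of a nonempty compact convex subset of a locally convex space has a fixed point. Here a fixed point has the form $u_j=\rho^j$ with $1\leq\rho\leq2$.

Take $j=0$. Then \eqref{eq:K2} reads $\rho+\rho^{1-d}\leq\tau$. This excludes $\rho=1$, so $\rho\in J_d(\tau)$. The inequality \eqref{eq:K3} reads
\[
1-\sigma\rho^n\leq(c-n)(1-1/\rho),
\]
that is, $c\geq F_n$. This holds for all $n\geq0$, and \eqref{eq:Fmax} gives $c\geq F(\tau,\rho)$.
\end{proof}

\subsection{Lower bound}
Choose $\rho\in J_d(\tau)$ with $F(\tau,\rho)=d-D_d(\tau)$. We let the coordinates take turns cyclically along a geometric progression; this is the pattern behind the value of $\omega_d$ in \cite{FS}. For a large constant $L$, put
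\[
m_k:=L\rho^k,\qquad a_k:=\sigma m_k,\qquad b_k:=(2-\sigma)m_k=\lambda m_{k+1},\qquad i_k\equiv k\pmod d.
\]
By \eqref{eq:sigma}, $a_{k+d}=\sigma\rho^{d-1}m_{k+1}\geq b_k$, so this is a schedule. Let $Y$ and $\mu$ be given by Proposition \ref{prop:cantor}.

Let $y\in Y$, and let $r\in\Q^d$ have large height. Choose $k$ with $e^{b_k}<192H(r)\leq e^{b_{k+1}}$. By Proposition \ref{prop:cantor}(i),
\[
\|y-r\|\geq e^{-2m_{k+1}}=e^{-\tau b_k}>(192H(r))^{-\tau}.
\]
Hence $Y\subseteq E(\tau)$. By Lemma \ref{lem:geom} and Proposition \ref{prop:cantor}(ii), $\mu(B(y,t))\leq Ct^{D_d(\tau)}$ for all $y\in\R^d$ and all small $t$. The mass distribution principle gives
\begin{equation}\label{eq:positive}
\mathcal H^{D_d(\tau)}(E(\tau))>0.
\end{equation}
Together with the upper bound, this proves
\begin{equation}\label{eq:Etau}
\dimH E(\tau)=D_d(\tau)\qquad(\omega_d\leq\tau<2).
\end{equation}

Now let $\psi$ have order $\tau\in(\omega_d,2)$. By \eqref{eq:sandwich}, $E(\tau')\subseteq\Bad(\psi)\subseteq E(\tau)$ for $\omega_d\leq\tau'<\tau$. The first statement of Theorem \ref{thm:A} follows from \eqref{eq:Etau} and the continuity of $D_d$.\qed

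\section{Proof of the second statement of Theorem \ref{thm:A}}

The upper bound rests on the first inequality of the following lemma. The second will be used in Section 6.

\begin{lemma}\label{lem:density}
For a record schedule of a point of $\mathcal V$, and for all $S\geq m_1$,
\[
U(S)\geq S-m_1\qquad\text{and}\qquad\int_0^S\min\{\nu(s),1\}\,ds\geq\frac{S-m_1}{2}.
\]
\end{lemma}

\begin{proof}
Since $b_k\geq m_{k+1}$, the intervals $[m_k,b_k]$ with $m_k\leq S$ cover $[m_1,S]$. Hence
\[
S-m_1\leq\sum_{m_k\leq S}(b_k-m_k)=\sum_{m_k\leq S}(m_k-a_k)\leq U(S).
\]
Let $V:=\bigcup_{m_k\leq S}[a_k,m_k]\subseteq[0,S]$. If $[a_k,m_k]$ lies in the component $[u,v]$ of $V$, then $b_k=2m_k-a_k\leq2v-u$. So the intervals $[u,2v-u]$ also cover $[m_1,S]$, and their total length is $2|V|$. As $\nu\geq1$ almost everywhere on $V$, the second inequality follows.
\end{proof}

We apply the packing version of Lemma \ref{lem:cover} with $K=[-N,N]^d$, $\delta=d$, $w(n)=n$ and $c=1$. By Lemmas \ref{lem:record} and \ref{lem:density}, it gives $\dimP\mathcal V\leq d-1$.

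Let $\psi$ satisfy (H1) and have order $2$. Then $E(\tau')\subseteq\Bad(\psi)\subseteq\mathcal V$ for $\omega_d\leq\tau'<2$. By \eqref{eq:Etau},
\[
D_d(\tau')\leq\dimH\Bad(\psi)\leq\dimP\Bad(\psi)\leq d-1.
\]
By Lemma \ref{lem:D}, the left-hand side tends to $d-1$ as $\tau'\uparrow2$.\qed

\section{Proof of the third statement of Theorem \ref{thm:A}}

In this section $\tau=\omega_d$. There is no smaller exponent to approximate from, and an exactly geometric schedule need not produce points of $\Bad(\psi)$. We show instead that all record schedules of points of $E(\omega_d)$ have the same cost. One point of $\Bad(\psi)$ then yields a large Cantor subset.

\subsection{Rigidity at the least exponent}

\begin{lemma}\label{lem:rigid}
A record schedule of a point $x\in E(\omega_d)$ satisfies $m_{k+1}/m_k\to\gamma$ and $a_k/m_k\to2-\lambda\gamma$. Its cost is $F(\omega_d,\gamma)$.
\end{lemma}

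\begin{proof}
We keep the notation of the proof of Proposition \ref{prop:cost}. Let $(u_j)$ be any subsequential limit of $(M_{k+j}/M_k)_j$, and put $v_j:=\gamma^{-j}u_j>0$. Since $\gamma=(d-1)\omega_d/d$ and $\gamma^{1-d}=\omega_d/d$, the inequality \eqref{eq:K2} becomes
\[
\frac{d-1}{d}\,v_{j+1}+\frac1d\,v_{j+1-d}\leq v_j\qquad(j\in\Z).
\]
Let $(X_n)$ be the random walk on $\Z$, started at $0$, whose step is $1$ with probability $(d-1)/d$ and $1-d$ with probability $1/d$. It is irreducible, and its steps are bounded with mean zero. Hence it almost surely visits every integer infinitely often \cite{Spi}. On the other hand, $v_{X_n}$ is a positive supermartingale, so it converges almost surely. Therefore $(v_j)$ is constant, and $u_j=\gamma^j$.

This holds for every subsequential limit, so $M_{k+1}/M_k\to\gamma$. It follows that $m_k/M_k\to1-1/\gamma>0$ and $m_{k+1}/m_k\to\gamma$. By \eqref{eq:lin1} and \eqref{eq:lin2},
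\[
\lambda\gamma\leq\liminf_{k\to\infty}\frac{B_k}{M_k}\leq\limsup_{k\to\infty}\frac{B_k}{M_k}\leq2-\lambda\gamma^{1-d}=\lambda\gamma.
\]
Thus $b_k/M_k=(B_k-B_{k-1})/M_k\to\lambda\gamma(1-1/\gamma)$. This gives $b_k/m_k\to\lambda\gamma$ and $a_k/m_k\to2-\lambda\gamma$. The value of the cost comes from Lemma \ref{lem:geom}.
\end{proof}

\subsection{Proof for the dimension of $\Bad(\psi)$}
By \eqref{eq:sandwich} and \eqref{eq:Etau}, $\dimH\Bad(\psi)\leq D_d(\omega_d)$. Suppose that there is a point $x\in\Bad(\psi)$, and take a record schedule of $x$. By \eqref{eq:rk} and the monotonicity in (H3), there is $\kappa>0$ such that, for large $k$,
\[
e^{-2m_{k+1}}>\|x-r_k\|\geq\kappa\,\psi(H(r_k))\geq\kappa\,\psi(e^{b_k}).
\]
Let $Y$ be the set given by Proposition \ref{prop:cantor} for this schedule. Let $y\in Y$, let $r\in\Q^d$ have large height, and choose $k$ with $e^{b_k}<192H(r)\leq e^{b_{k+1}}$. By (H3),
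\[
\|y-r\|\geq e^{-2m_{k+1}}\geq\kappa\,\psi(e^{b_k})\geq\kappa\,\psi(192H(r))\geq\kappa'\psi(H(r)),
\]
where $\kappa'>0$ does not depend on $r$. Hence $Y\subseteq\Bad(\psi)$. By \eqref{eq:lower} and Lemma \ref{lem:rigid},
\[
\dimH\Bad(\psi)\geq\dimH Y\geq d-F(\omega_d,\gamma)=D_d(\omega_d).
\]
The proof of Theorem \ref{thm:A} is complete.\qed

\section{Proofs of applications}

\subsection{Level sets of the irrationality exponent}

\begin{proof}[Proof of Theorem \ref{thm:B}]
If $\tau=\omega_d$, then $\{x:\omega(x)<\tau\}$ is empty by \eqref{eq:FS}. Otherwise it is a countable union of sets $E(\tau')$ with $\omega_d\leq\tau'<\tau$, and each of these has dimension $D_d(\tau')<D_d(\tau)$. In both cases it is null for $\mathcal H^{D_d(\tau)}$. By \eqref{eq:positive}, the set $\{x:\omega(x)=\tau\}$ has positive $\mathcal H^{D_d(\tau)}$-measure. It is invariant under $\Z^d$, so this measure is infinite. The upper bound for the dimensions is \eqref{eq:Etau}.
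\end{proof}

\subsection{Intersections with fractals}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We check the hypothesis of Lemma \ref{lem:cover} with $w(n):=\alpha\min\{n,1\}$. Suppose that the set \eqref{eq:slab} meets $N\geq1$ subcubes. Choose one of its points in each of them, and let $y$ be one of the chosen points. The $N$ balls of radius $\ell/R$ about these points have overlap bounded in terms of $d$. They lie in $B(y,2\ell)$, and each has measure at least $C^{-1}(\ell/R)^\delta$. By \eqref{eq:regular}, $N=O(R^\delta)$. If $I$ contains an index $i$, then the balls also lie within $2\ell/R$ of the hyperplane $\{x_i=z_i\}$, and \eqref{eq:regular} with $\varepsilon=1/R$ gives $N=O(R^{\delta-\alpha})$.

By Lemmas \ref{lem:record} and \ref{lem:density}, every point of $\Bad(\psi)\subseteq\mathcal V$ follows a schedule with
\[
\liminf_{S\to\infty}\frac1S\int_0^Sw(\nu(s))\,ds\geq\frac\alpha2.
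\]
Lemma \ref{lem:cover} now gives $\dimP(K\cap\Bad(\psi))\leq\delta-\alpha/2$.
\end{proof}

\subsection{Hardy $L$-functions}
Every Hardy $L$-function has a limit in $[-\infty,\infty]$, and the class is closed under differentiation \cite{Har}. In particular, either $\psi(q)=O(q^{-\beta})$ or $q^\beta\psi(q)\to\infty$.

\begin{proof}[Proof of Theorem \ref{thm:D}]
(i) Let $\mathcal B\subset\R$ be the set of badly approximable numbers. For $x\in\mathcal B^d$, there is $\kappa>0$ such that
\[
\|x-r\|\geq\kappa H_{\min}(r)^{-2}\geq\kappa H(r)^{-\beta}\qquad(r\in\Q^d).
\]
So $\mathcal B^d\subseteq\Bad_H(\psi)$. The set $\mathcal B$ is absolute winning \cite{McM}. By playing its strategy in one coordinate, we see that each set $\{x:x_i\in\mathcal B\}$ is hyperplane absolute winning. By \cite{BFKRW}, this property passes to countable intersections, and it implies full Hausdorff dimension in the support of every Ahlfors regular and absolutely decaying measure. This proves (i).

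(ii) Now $q^\beta\psi(q)\to\infty$. Unless $H=H_{\max}$ and $d\geq3$, the function $q^{-\beta}$ is Dirichlet by \cite[Theorem 1.2]{FS}. So each $x\notin\Q^d$ is the limit of rational points $r_n$ with $\|x-r_n\|=O(H(r_n)^{-\beta})$. Along a subsequence, $H(r_n)$ is either constant or tends to infinity. In both cases $\|x-r_n\|/\psi(H(r_n))\to0$, and hence $\Bad_H(\psi)$ is empty. For $H=H_{\max}$ and $d\geq3$, \cite[Theorem 1.3]{FS} states that $\Bad_H(\psi)$ is empty for every Dirichlet Hardy $L$-function $\psi$.

(iii) Here (H1) holds. As $\psi$ is not Dirichlet, $\Bad(\psi)$ is nonempty. The order $\tau$ of $\psi$ exists in $[-\infty,2]$, and $\tau\geq\omega_d$ by \eqref{eq:FS} and \eqref{eq:sandwich}. The function $q\psi'(q)/\psi(q)$ has a limit, which equals $-\tau$ by l'H\^opital's rule. Hence $\psi$ is eventually decreasing and $\psi(2q)/\psi(q)\to2^{-\tau}$, so (H3) holds. The assertions now follow from Theorems \ref{thm:A} and \ref{thm:C}.
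\end{proof}

\end{document}
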